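\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{proposition}{Proposition}

\newcommand{\sym}{\mathcal{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\BB}{\mathbf B}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title[Descent polynomials for two-way bubble sort]
{Descent polynomials for permutations sortable by two-way bubble sort}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Chung, Claesson, Dukes and Graham counted, by descents, the
  permutations that are sorted by $k$ passes of bubble sort. We extend
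  their formula to $k$ forward and $\ell$ backward passes, for all $k$
  and $\ell$. We also find the joint generating function for descents
  and inversions, show that the shortest recurrence for the descent
  polynomials has order $(k+1)(\ell+1)$, and prove a central limit
  theorem whose constants are given by the largest zero of a Laguerre
  polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sym_n$ be the set of permutations of $[n]=\{1,\dots,n\}$. A
\emph{descent} of $\pi\in\sym_n$ is an index $i$ with
$\pi_i>\pi_{i+1}$, and an \emph{inversion} is a pair $i<j$ with
$\pi_i>\pi_j$. A \emph{forward pass} of bubble sort visits
$i=1,\dots,n-1$ in turn and exchanges the entries in positions $i$ and
$i+1$ if they are out of order. A \emph{backward pass} does the same for
$i=n-1,\dots,1$. Alternating the two gives the cocktail shaker sort
\cite[Section 5.2.2]{knuth}.

The permutations sorted by $k$ forward passes are those with drop size at
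most $k$, that is, with $i-\pi_i\le k$ for all $i$. Chung, Claesson,
Dukes and Graham \cite[Theorem 2]{ccdg} proved that the number of these
with $r$ descents is
\begin{equation}\label{old}
  [u^{(k+1)r}]\;P_k(u)\left(\frac{1-u^{k+1}}{1-u}\right)^{n-k},
\end{equation}
where $P_k$ is an explicit polynomial and $[u^m]$ extracts the
coefficient of $u^m$. Chung and Graham \cite{cg} then found the joint
generating function for descents and inversions and interpreted the
remaining coefficients in \eqref{old}. Hyatt \cite{hyatt} gave a type $B$
analogue, and Chen and Chen \cite{chen} answered questions on symmetry
and unimodality raised in these two papers. A bound on the drop size
confines a permutation to a Ferrers board. For general Ferrers boards,
Song and Yan \cite{sy} expressed the distribution of descents and
inversions as a permanent, and Alexandersson, Jal and Quemener \cite{ajq}
proved that the descent polynomial has only real zeros.

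Once passes in both directions are allowed, the sortable permutations are
no longer described by a board. Barnabei, Bonetti and Silimbani
\cite{bbs} found the generating function for descents when there is one
pass in each direction. We know of no such result for a larger number of
passes using both directions.

Here we treat the set $\B_{n,k,\ell}$ of permutations in $\sym_n$ sorted
by $k$ forward and $\ell$ backward passes, for arbitrary $k$ and $\ell$.
The order of the passes is immaterial (Lemma~\ref{sort}). Reversing and
complementing a permutation exchanges the two directions and preserves
the numbers of descents and inversions, so we assume throughout that
\begin{equation*}
  d=k-\ell\ge0.
\end{equation*}
Let $b_{n,k,\ell}(r)$ be the number of members of $\B_{n,k,\ell}$ with
$r$ descents, and let $B_{n,k,\ell}(y)=\sum_r b_{n,k,\ell}(r)y^r$.

Our formulas are built from the determinant
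\begin{equation}\label{D}
  D(x,y)=\det M,\qquad
  M=\left(\binom{i+j}{j}\bigl(x^{i+j+1}-y\bigr)\right)_{0\le j\le\ell,\ d\le i\le k}.
\end{equation}
For $0\le h\le\ell$ put $K_h=d+2h+1$. The equation $D(x,u^{K_h})=0$ has a
unique power series solution $x=x_h(u)$ with $x_h(0)=0$ and $x_h'(0)>0$.
Our main result, Theorem~\ref{main}, is that
\begin{equation}\label{new}
  b_{n,k,\ell}(r)=\sum_{h=0}^{\ell}\,[u^{K_hr}]\;
  Q_h(u)\left(\frac{1-u^{K_h}}{1-x_h(u)}\right)^{n},
\end{equation}
where the $Q_h$ are explicit algebraic series that do not depend on $n$
or $r$. When $\ell=0$ we have $D=x^{k+1}-y$ and $x_0(u)=u$, and
\eqref{new} becomes \eqref{old}.

We deduce \eqref{new} from a formula for the joint generating function of
descents and inversions on $\B_{n,k,\ell}$ (Theorem~\ref{gf}). This
formula covers both the distribution found in \cite{cg} and the one
quoted from \cite{bbs}. It shows that the polynomials $B_{n,k,\ell}(y)$
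satisfy a recurrence in $n$ of order $(k+1)(\ell+1)$, and we prove that
no shorter one exists. We also prove that, for $k\ge1$, the number of
descents is asymptotically normal, with mean and variance
\begin{equation*}
  \frac{\lambda-1}{2\lambda}\,n+O(1)
  \qquad\text{and}\qquad
  \frac{\lambda^2-\lambda+k+\ell}{12\lambda^2}\,n+O(1),
\end{equation*}
where $\lambda$ is the largest zero of the Laguerre polynomial
$L_{\ell+1}^{(d)}$.

We leave two questions open. Does $B_{n,k,\ell}(y)$ have only real zeros,
or at least unimodal coefficients, for every $\ell$? And is there a
version of \eqref{new} for the signed permutations of \cite{hyatt}?

\section{Descent polynomials and two-way bubble sort}

We write $\Des(\pi)$ for the set of descents of $\pi$, and $\des(\pi)$
and $\inv(\pi)$ for the numbers of descents and inversions. Put
\begin{equation*}
  A_n(y,q)=\sum_{\pi\in\sym_n}y^{\des(\pi)}q^{\inv(\pi)},\qquad
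  B_{n,k,\ell}(y,q)=\sum_{\pi\in\B_{n,k,\ell}}y^{\des(\pi)}q^{\inv(\pi)},
\end{equation*}
both equal to $1$ when $n=0$, and let
\begin{equation*}
  \BB(z,y,q)=\sum_{n\ge0}B_{n,k,\ell}(y,q)z^n .
\end{equation*}
We omit $q$ when it equals $1$; thus $A_n(y)$ is the Eulerian polynomial.
We use the notation $[m]_q=(1-q^m)/(1-q)$, $[m]_q!=[1]_q\cdots[m]_q$,
$\qbinom{i+j}{j}=[i+j]_q!/([i]_q!\,[j]_q!)$ and
$(w;q)_m=\prod_{i=0}^{m-1}(1-wq^i)$. One form of the $q$-binomial theorem
is
\begin{equation}\label{qbin}
  \sum_{m\ge0}\frac{[m+r]_q!}{[m]_q!}\,w^m=\frac{[r]_q!}{(w;q)_{r+1}} .
\end{equation}

For $\pi\in\sym_n$ and $0\le i,v\le n$, let
\begin{equation*}
  \alpha(i,v)=|\{j\le i:\pi_j>v\}|,\qquad
  \beta(i,v)=|\{j>i:\pi_j\le v\}|.
\end{equation*}
Then $\alpha(i,v)-\beta(i,v)=i-v$. We call $\pi$ \emph{good at $i$} if
$i<d$, or if $i\ge d$ and $\beta(i,i-d)\le\ell$. The last inequality is
equivalent to $\alpha(i,i-d)\le k$.

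The first lemma is an application of the zero-one principle for sorting
networks. For alternating passes it is essentially in Knuth
\cite[Exercise 5.4.8--9]{knuth}.

\begin{lemma}\label{sort}
  Fix any ordering of $k$ forward and $\ell$ backward passes. For
  $\pi\in\sym_n$ the following are equivalent:
  \begin{enumerate}
  \item[(i)] these passes sort $\pi$;
  \item[(ii)] there is no pair $(i,v)$ with $\alpha(i,v)>k$ and
    $\beta(i,v)>\ell$;
  \item[(iii)] $\pi$ is good at every $i\in[n]$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For each $v$, form a word by replacing the entries greater than $v$ by
  $1$ and the others by $0$. This replacement commutes with the passes,
  so they sort $\pi$ if and only if they sort all these words. To such a
  word attach the Young diagram $Y$ of pairs $(a,b)$ for which the $a$th
  $1$ from the left precedes the $b$th $0$ from the right. The word is
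  sorted exactly when $Y$ is empty. A forward pass moves the first $1$ to
  the end, which deletes the first row of $Y$. A backward pass moves the
  last $0$ to the front, which deletes the first column. Hence the passes
  sort the word if and only if $(k+1,\ell+1)\notin Y$. This shows that
  (i) and (ii) are equivalent.

  Clearly (ii) implies (iii). Conversely, suppose that $\alpha(i,v)>k$
  and $\beta(i,v)>\ell$, and put $i'=v+d$. Since $v>\ell$ and $n-v>k$, we
  have $i'\in[n]$. If $i'\le i$ then $\beta(i',v)\ge\beta(i,v)>\ell$, and
  if $i'\ge i$ then $\alpha(i',v)\ge\alpha(i,v)>k$. In both cases $\pi$
  is not good at $i'$.
\end{proof}

By (ii), $\B_{n,k,\ell}=\sym_n$ exactly when $n\le k+\ell+1$. If
$\ell\ge1$, then $\B_{n,k,\ell}$ contains every permutation obtained from
the identity by moving one entry, so every value can occur in every
position. This is why no board describes the set for larger $n$.

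It is enough to test (iii) at the descents. The idea is that of the
tableau criterion of Bj\"orner and Brenti \cite{bb}; we give a direct
proof.

\begin{lemma}\label{runs}
  Let $\pi\in\sym_n$ and $\Des(\pi)\cup\{n\}\subseteq S\subseteq[n]$. If
  $\pi$ is good at every element of $S$, then $\pi\in\B_{n,k,\ell}$.
\end{lemma}

\begin{proof}
  Let $i\in[n]\setminus S$ with $i\ge d$, and put $v=i-d$. Choose
  consecutive elements $s,s'$ of $S\cup\{0\}$ with $s<i<s'$. Then
  $\pi_{s+1}<\dots<\pi_{s'}$.

  If $\pi_i\le v$, then $\alpha(i,v)=\alpha(s,v)$. This is at most
  $s\le k$ when $s\le d$, and at most $\alpha(s,s-d)\le k$ when $s>d$. If
  $\pi_i>v$, then $\beta(i,v)=\beta(s',v)\le\beta(s',s'-d)\le\ell$. So
  $\pi$ is good at $i$.
\end{proof}

\section{The polynomials $B_{n,k,\ell}(y)$}

We begin by finding the generating function, and with it a recurrence. We
then solve the recurrence, first for $k=\ell=1$ and afterwards in
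general.

\subsection{Deriving the recurrence for $B_{n,k,\ell}$}

The generating function is determined by $\ell+1$ linear equations.

\begin{theorem}\label{gf}
  Let $w=(1-y)z$. Then $\BB(z,y,q)=f_0+f_1+\dots+f_k$, where
  $f_i=A_i(y,q)z^i$ for $i<d$, and $f_d,\dots,f_k$ is the unique solution
  of
  \begin{equation}\label{system}
    \sum_{i=0}^{k}\qbinom{i+j}{j}
    \left(1-\frac{y}{(w;q)_{i+j+1}}\right)f_i
    =\frac{1-y}{(w;q)_{j+1}},\qquad 0\le j\le\ell .
  \end{equation}
  In particular, $\BB(z,y,q)$ is a rational function.
\end{theorem}

Here $q$ may be an indeterminate or equal to $1$. We write the proof for
the first case. For $q=1$, replace ``polynomial in $q^j$'' by
``polynomial in $j$'', and likewise for $q^i$.

For a finite set $S$ of positive integers and any $m$ with
$S\subseteq[m]$, let $g_m(S)$ be the sum of $q^{\inv(\pi)}$ over all
$\pi\in\sym_m$ that are good at every element of $S$. No condition is
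placed on the descents of $\pi$. If $S=\{s_1<\dots<s_p\}$ is nonempty,
put $s_0=0$ and
\begin{equation*}
  \wt(S)=\frac{y^{p-1}(1-y)^{s_p-p}}{\prod_{a=1}^p[s_a-s_{a-1}]_q!}.
\end{equation*}

\begin{lemma}\label{blocks}
  For $n\ge1$ we have
  $B_{n,k,\ell}(y,q)=\sum_{\max S=n}\wt(S)\,g_n(S)$.
\end{lemma}

\begin{proof}
  A set $S$ with maximum $n$ cuts the positions $1,\dots,n$ into blocks
  ending at $s_1,\dots,s_p$. Rearranging the entries within blocks does
  not affect goodness at the elements of $S$. Each rearrangement class
  has one member $\pi$ with $\Des(\pi)\subseteq S$, and the inversion
  polynomial of the class is $q^{\inv(\pi)}\prod_a[s_a-s_{a-1}]_q!$. By
  Lemmas~\ref{sort} and~\ref{runs},
  \begin{equation*}
    \frac{g_n(S)}{\prod_a[s_a-s_{a-1}]_q!}
    =\sum_{\pi\in\B_{n,k,\ell},\ \Des(\pi)\subseteq S}q^{\inv(\pi)}.
  \end{equation*}
  Multiply by $y^{|S|-1}(1-y)^{n-|S|}$ and sum over $S$. By the binomial
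  theorem, the factors belonging to the sets $S\supseteq\Des(\pi)$ add up
  to $y^{\des(\pi)}$.
\end{proof}

The next lemma is the key step. It says that imposing one more condition
acts on the sequence $m\mapsto g_m(S)$ as an interpolation at $\ell+1$
points.

\begin{lemma}\label{interp}
  Let $S$ be nonempty and $s=\max S$.
  \begin{enumerate}
  \item[(i)] For $0\le j\le\ell$ we have
    $g_{s+j}(S)=g_{s+j}(S\setminus\{s\})$.
  \item[(ii)] If $s\ge d$, there are $c_d,\dots,c_k\in\QQ(q)$ such that
    \begin{equation*}
      g_{s+j}(S)=\sum_{i=d}^k c_i\,[i+j]_q!\qquad\text{for all }j\ge0 .
    \end{equation*}
  \end{enumerate}
\end{lemma}

\begin{proof}
  A permutation in $\sym_{s+j}$ has $\beta(s,v)\le j$ for all $v$, so it
  is good at $s$ when $j\le\ell$. This proves (i).

  For (ii), let $v=s-d$. Given $\pi\in\sym_{s+j}$, replace each entry
  greater than $v$ by a symbol $*$, regarded as larger than every number.
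  Call the first $s$ letters of the resulting word the \emph{head} and
  the last $j$ letters the \emph{tail}. For $d\le i\le s$, the number
  $\beta(i,i-d)$ counts the elements of $[i-d]$ missing from the first
  $i$ letters of the head. So being good on $S$ is a property of the head
  alone, and this property does not involve $j$.

  Fix a head with this property, and suppose that it omits $e$ elements
  of $[v]$. Goodness at $s$ gives $e\le\ell$. A permutation with this
  head is specified by two independent choices. One is the tail, an
  arrangement of the $e$ omitted values and $j-e$ stars. The other is the
  relative order of the $d+j$ entries greater than $v$. Its inversions
  are those of the starred word together with those among these $d+j$
  entries. The number $c$ of inversions of the starred word that involve
  a letter of the head depends only on the head. The permutations with
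  this head therefore contribute
  \begin{equation}\label{fibre}
    q^{c}\,[j]_q[j-1]_q\cdots[j-e+1]_q\cdot[d+j]_q!
  \end{equation}
  to $g_{s+j}(S)$. This remains correct for $j<e$, when there are no such
  permutations and \eqref{fibre} vanishes.

  It follows that $g_{s+j}(S)/[d+j]_q!$ is a polynomial in $q^j$ of
  degree at most $\ell$. For $d\le i\le k$, the ratio
  $[i+j]_q!/[d+j]_q!$ is a polynomial in $q^j$ of degree exactly $i-d$.
  These ratios span the polynomials of degree at most $\ell$, and (ii)
  follows.
\end{proof}

\begin{example}
  Let $k=2$, $\ell=1$ and $S=\{5\}$, so that $v=4$. The permutation
  $36174528$ has head $3{*}1{*}4$ and tail ${*}2{*}$, and its large
  entries appear in the order $6758$. Its $11$ inversions split
  accordingly as $8+1+2$. This head contributes $q^8[j]_q[j+1]_q!$ to
  $g_{5+j}(S)$.
\end{example}

\begin{proof}[Proof of Theorem \ref{gf}]
  For $j\ge0$ define $F_{0,j}=[j]_q!$ and
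  \begin{equation*}
    F_{n,j}=\sum_{\max S=n}\wt(S)\,g_{n+j}(S)\qquad(n\ge1).
  \end{equation*}
  By Lemma~\ref{blocks}, $F_{n,0}=B_{n,k,\ell}(y,q)$. If $n<d$, then
  $g_{n+j}(S)=[n+j]_q!$ in every term, and so
  $F_{n,j}=A_n(y,q)[n+j]_q!/[n]_q!$. If $n\ge d$, then
  Lemma~\ref{interp}(ii) shows that $F_{n,j}$ is a linear combination of
  $[d+j]_q!,\dots,[k+j]_q!$ with coefficients independent of $j$ (for
  $n=d=0$ this holds by definition). Hence there are power series
  $f_0,\dots,f_k$ in $z$, with $f_i=A_i(y,q)z^i$ for $i<d$, such that
  \begin{equation}\label{Fj}
    F_j:=\sum_{n\ge0}F_{n,j}z^n=\sum_{i=0}^k\frac{[i+j]_q!}{[i]_q!}\,f_i
    \qquad\text{for all }j\ge0 .
  \end{equation}
  Taking $j=0$ gives $\BB=f_0+\dots+f_k$.

  Now let $0\le j\le\ell$ and $n\ge1$. By Lemma~\ref{interp}(i), we may
  replace $g_{n+j}(S)$ by $g_{n+j}(S\setminus\{n\})$ in the definition of
  $F_{n,j}$. Grouping the sets $S$ by the length $m$ of their last block,
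  we get
  \begin{equation*}
    F_{n,j}=\frac{(1-y)^{n-1}}{[n]_q!}F_{0,n+j}
    +y\sum_{m=1}^{n-1}\frac{(1-y)^{m-1}}{[m]_q!}F_{n-m,m+j}.
  \end{equation*}
  Multiply by $1-y$ and add $yF_{n,j}$ to both sides. The result is
  \begin{equation*}
    F_{n,j}=(1-y)^{n+1}\frac{[n+j]_q!}{[n]_q!}
    +y\sum_{m=0}^{n}\frac{(1-y)^{m}}{[m]_q!}F_{n-m,m+j},
  \end{equation*}
  which also holds for $n=0$. In terms of generating functions,
  \begin{equation*}
    F_j=(1-y)\sum_{n\ge0}\frac{[n+j]_q!}{[n]_q!}w^n
    +y\sum_{m\ge0}\frac{w^m}{[m]_q!}F_{m+j}.
  \end{equation*}
  Substituting \eqref{Fj}, summing by \eqref{qbin} and dividing by
  $[j]_q!$ gives \eqref{system}.

  At $z=0$ the coefficient of $f_i$ in the $j$th equation is
  $(1-y)\qbinom{i+j}{j}$, a polynomial in $q^i$ of degree exactly $j$.
  The determinant of the system in $f_d,\dots,f_k$ is then a nonzero
  multiple of a Vandermonde determinant, so the solution is unique.
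\end{proof}

From now on $q=1$. The Vandermonde argument just used gives
\begin{equation}\label{pascal}
  \det\left(\binom{i+j}{j}\right)_{0\le j\le\ell,\ d\le i\le k}
  =\frac{\prod_{d\le i<i'\le k}(i'-i)}{\prod_{j=0}^{\ell}j!}=1 .
\end{equation}
Consequently $D(x,y)$ is monic in $x$ of degree $(k+1)(\ell+1)$, and its
leading term in $y$ is $(-y)^{\ell+1}$. We link $x$ to $z$ by
\begin{equation*}
  x=1-(1-y)z .
\end{equation*}
Each quotient $(x^{m}-y)/(1-y)$ is a polynomial in $y$ and $z$ that
equals $1$ at $z=0$. We may therefore write
\begin{equation*}
  \Delta(z,y):=\frac{D(x,y)}{(1-y)^{\ell+1}}
  =\sum_{i=0}^{(k+1)(\ell+1)}\delta_i(y)z^i
\end{equation*}
with polynomials $\delta_i$, where $\delta_0=1$. Let $R$ be the column
vector with entries
\begin{equation*}
  R_j=1-y-\sum_{i=0}^{d-1}\binom{i+j}{j}\bigl(x^{i+j+1}-y\bigr)A_i(y)
  \left(\frac{1-x}{(1-y)x}\right)^{i},\qquad0\le j\le\ell,
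\end{equation*}
and, with $\adj M$ the adjugate of the matrix in \eqref{D}, put
\begin{equation}\label{E}
  E(x,y)=(x^d,x^{d+1},\dots,x^k)\,(\adj M)\,R .
\end{equation}
The factor $x^d$ clears the negative powers of $x$ in $R$, so $E$ is a
polynomial in $x$ over $\QQ(y)$.

\begin{corollary}\label{rec}
  We have
  \begin{equation}\label{closed}
    \BB(z,y)=\sum_{i=0}^{d-1}A_i(y)z^i+\frac{E(x,y)}{D(x,y)},
  \end{equation}
  and this rational function of $z$ vanishes at infinity. Hence
  \begin{equation*}
    \sum_{i=0}^{(k+1)(\ell+1)}\delta_i(y)\,B_{n-i,k,\ell}(y)=0
    \qquad\text{for all }n\ge(k+1)(\ell+1).
  \end{equation*}
\end{corollary}

\begin{proof}
  For $q=1$ we have $(w;q)_m=x^m$. Multiplying \eqref{system} by
  $x^{j+1}$ gives
  \begin{equation}\label{system1}
    \sum_{i=0}^k\binom{i+j}{j}\bigl(x^{i+j+1}-y\bigr)x^{-i}f_i=1-y,
    \qquad 0\le j\le\ell .
  \end{equation}
  This says that $M$ maps the vector $(x^{-i}f_i)_{d\le i\le k}$ to $R$,
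  which proves \eqref{closed}.

  As $z\to\infty$, the coefficient matrix of $f_d,\dots,f_k$ in
  \eqref{system} tends to the invertible matrix in \eqref{pascal}, while
  all the remaining terms are $O(z^{d-1})$. Thus $f_i=O(z^{d-1})$ for
  $i\ge d$, and so $f_i=O(z^i)$ for every $i$. The equation with $j=0$
  now gives
  \begin{equation*}
    \BB(z,y)=\frac{1-y}{x}+y\sum_{i=0}^k\frac{f_i}{x^{i+1}}=O(1/z).
  \end{equation*}
  Therefore $\Delta\BB$ is a polynomial in $z$ of degree less than
  $(k+1)(\ell+1)$, and the recurrence follows.
\end{proof}

For $\ell=0$ this is the recurrence of \cite[Theorem 1]{ccdg}.

\begin{example}
  For two forward passes and one backward pass, \eqref{closed} reads
  \begin{equation*}
    \BB(z,y)=1+\frac{x(1-x)\bigl(x^4-y(x^2-2x+2)\bigr)}
    {x^6-y(3x^4-4x^3+3x^2)+y^2}.
  \end{equation*}
  The coefficient of $z^5$ is $A_5(y)-yA_3(y)A_2(y)$. This agrees with
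  Lemma~\ref{sort}, by which the excluded permutations in $\sym_5$ are
  those that end in $12$ or $21$.
\end{example}

\subsection{Solving the recurrence for $B_{n,1,1}$}

The class studied in \cite{bbs} is the smallest for which \eqref{new} has
more than one term, and we use it to illustrate the method. Here
\begin{equation*}
  D=x^4-2y(x^3-x^2+x)+y^2,\qquad E=(1-y)(x^3-y).
\end{equation*}
For small $y$, one root $x$ of $D$ has order $y$ and three have order
$y^{1/3}$. Put $y=u$ for the first root. For the others put $y=u^3$ and
abbreviate $U=2^{1/3}u$. Then
\begin{equation*}
  x_0(u)=\tfrac12u+\tfrac14u^2+\cdots,\qquad
  x_1(u)=U-\tfrac13U^2+\tfrac14U^3+\cdots,
\end{equation*}
and the last two roots come from $x_1$ on multiplying $u$ by a cube root
of unity.

Expand $E/D$ in partial fractions. The root $x_0$ contributes to
$b_{n,1,1}(r)$ the coefficient of $u^r$ in
\begin{equation*}
  \tfrac12\,(1+u+\cdots)\bigl(1-\tfrac12u+\cdots\bigr)^{n+1}.
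\end{equation*}
The other three roots together contribute the coefficient of $u^{3r}$ in
\begin{equation*}
  \tfrac12\bigl(1-\tfrac43U+\tfrac{19}{18}U^2-\tfrac12U^3+\cdots\bigr)
  \bigl(1+U+\tfrac23U^2+\tfrac1{12}U^3+\cdots\bigr)^{n+1}.
\end{equation*}
For $r=0$ each contribution is $\frac12$. For $r=1$ they are
$-\frac{n-1}{4}$ and $\binom{n+1}{3}+\frac{n-1}{4}$, so
$b_{n,1,1}(1)=\binom{n+1}{3}$.

\subsection{Solving the recurrence for $B_{n,k,\ell}$}

In general the roots of $D$ fall into $\ell+1$ families, of sizes
$k-\ell+1,\,k-\ell+3,\,\dots,\,k+\ell+1$. Within each family we sum over
roots of unity, as is done in \cite{ccdg} for $\ell=0$.

\begin{theorem}\label{main}
  Let $0\le h\le\ell$ and $K_h=k-\ell+2h+1$. There is a unique power
  series $x_h(u)$ with $x_h(0)=0$, $x_h'(0)>0$ and
  $D(x_h(u),u^{K_h})=0$. With $D$ and $E$ as in \eqref{D} and \eqref{E},
  define the Laurent series
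  \begin{equation*}
    Q_h(u)=\left.\frac{K_h\,E(x,y)}{(1-x)\,\partial_xD(x,y)}
    \right|_{x=x_h(u),\ y=u^{K_h}} .
  \end{equation*}
  Then, for all $n,r\ge0$,
  \begin{equation*}
    b_{n,k,\ell}(r)=\sum_{h=0}^{\ell}\,[u^{K_hr}]\;
    Q_h(u)\left(\frac{1-u^{K_h}}{1-x_h(u)}\right)^{n}.
  \end{equation*}
\end{theorem}

\begin{proof}
  Let $H=\bigl((d+i+j)!\bigr)_{0\le i,j\le\ell}$. This is the Gram matrix
  of $1,t,\dots,t^\ell$ for the inner product
  \begin{equation}\label{inner}
    \langle f,g\rangle=\int_0^\infty f(t)g(t)\,t^de^{-t}\,dt,
  \end{equation}
  so its principal minors are positive. Rescaling the rows and columns of
  $M$, and using \eqref{pascal} to find the constant, we have
  \begin{equation}\label{hankel}
    D(x,y)\det H=\det\Bigl((d+i+j)!\,\bigl(x^{d+i+j+1}-y\bigr)\Bigr)_{0\le i,j\le\ell}.
  \end{equation}
  By the expansion of the determinant of a sum of two matrices, the right
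  side is
  \begin{equation*}
    \sum_{e=0}^{\ell+1}(-y)^{\ell+1-e}\sum_{|I|=|J|=e}
    (-1)^{\Sigma I+\Sigma J}\,x^{(d+1)e+\Sigma I+\Sigma J}
    \det H_{I,J}\,\det H_{I^c,J^c}.
  \end{equation*}
  Here $I$ and $J$ are subsets of $\{0,\dots,\ell\}$, and $\Sigma I$ is
  the sum of the elements of $I$. For fixed $e$, the lowest power of $x$
  occurs only for $I=J=\{0,\dots,e-1\}$. Hence
  \begin{equation}\label{newton}
    D(x,y)=\sum_{e=0}^{\ell+1}(-y)^{\ell+1-e}\,x^{e(d+e)}\,m_e(x),
  \end{equation}
  where each $m_e$ is a polynomial with $m_e(0)>0$.

  Substitute $y=u^{K_h}$ and $x=u\xi$. The $e$th term of \eqref{newton}
  has order $e(d+e)+K_h(\ell+1-e)$ in $u$. Passing from $e$ to $e+1$
  changes this order by $2(e-h)$, so it is least exactly for $e=h$ and
  $e=h+1$. Dividing by this least power of $u$ leaves a polynomial in $u$
  and $\xi$ whose value at $u=0$ is
  \begin{equation*}
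    \pm\,\xi^{h(d+h)}\bigl(m_h(0)-m_{h+1}(0)\,\xi^{K_h}\bigr).
  \end{equation*}
  This has exactly one positive root, and that root is simple. The
  implicit function theorem now gives the existence and uniqueness of
  $x_h(u)$.

  In the field of Puiseux series in $y$ over $\CC$, the polynomial $D$
  thus has the roots
  \begin{equation*}
    x_h\bigl(\omega y^{1/K_h}\bigr),\qquad 0\le h\le\ell,\quad\omega^{K_h}=1 .
  \end{equation*}
  Their leading terms are distinct, and their number is
  $\sum_hK_h=(k+1)(\ell+1)$, the degree of $D$ in $x$. So these are all
  the roots and each is simple. In particular, $Q_h$ is well defined.

  By Corollary~\ref{rec}, $\BB$ is a rational function of $x$ that
  vanishes at infinity and differs from $E/D$ by a polynomial. Summing
  over the roots $\zeta$ of $D$, we obtain
  \begin{equation*}
    \BB(z,y)=\sum_\zeta\frac{E(\zeta,y)}{\partial_xD(\zeta,y)}\cdot\frac1{x-\zeta}.
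  \end{equation*}
  Since $x-\zeta=(1-\zeta)-(1-y)z$, the coefficient of $z^n$ is
  \begin{equation}\label{powers}
    B_{n,k,\ell}(y)=\sum_\zeta
    \frac{E(\zeta,y)}{(1-\zeta)\,\partial_xD(\zeta,y)}
    \left(\frac{1-y}{1-\zeta}\right)^{n}.
  \end{equation}
  Put $G_h(u)=Q_h(u)\bigl((1-u^{K_h})/(1-x_h(u))\bigr)^n$. The $h$th
  family of roots contributes
  \begin{equation*}
    \frac1{K_h}\sum_{\omega^{K_h}=1}G_h\bigl(\omega y^{1/K_h}\bigr)
    =\sum_{r\in\mathbb Z} y^r\,[u^{K_hr}]\,G_h(u)
  \end{equation*}
  to \eqref{powers}. Comparing coefficients of $y^r$ completes the proof.
\end{proof}

Suppose that $\ell=0$, and write $\rho=1+u+\dots+u^k$. The theorem gives
$b_{n,k,0}(r)=[u^{(k+1)r}]\,Q_0(u)\rho^n$, where
\begin{equation*}
  Q_0(u)=\rho-\sum_{i=0}^{k-1}A_i(u^{k+1})\,(u+u^2+\dots+u^{k-i})\,\rho^{-i}.
\end{equation*}
The coefficients in an expansion of the form \eqref{powers} are unique,
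so $Q_0$ is the function $P_k(u)\rho^{-k}$ obtained from the same
expansion in \cite{ccdg}, and we recover \eqref{old}. For instance, $k=3$
gives $Q_0=(1+u^2+2u^3+u^4+u^6)\rho^{-2}$.

\section{The structure of $D(x,y)$}

Theorem~\ref{main} came from the branches of the curve $D=0$ at the
origin. We now turn to the point $(1,1)$, where the branches are governed
by Laguerre polynomials.

Let $L_m$ be the monic multiple of the Laguerre polynomial $L_m^{(d)}$.
We need the following facts \cite[Sections 3.3 and 5.1]{szego}. The $L_m$
are orthogonal for \eqref{inner}, their zeros are positive and simple,
and
\begin{align}
  L_{m+1}&=(t-2m-d-1)L_m-m(m+d)L_{m-1},\label{L1}\\
  tL_m'&=mL_m+m(m+d)L_{m-1},\label{L2}\\
  0&=tL_m''+(d+1-t)L_m'+mL_m.\label{L3}
\end{align}
Let $\lambda=\lambda_0>\lambda_1>\dots>\lambda_\ell$ be the zeros of
$L_{\ell+1}$, and let $p_m=L_m/\|L_m\|$.

Let $V$ be the space of polynomials in $t$ of degree at most $\ell$. The
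\emph{compression} of a function is the operator on $V$ that multiplies
by the function and then projects orthogonally to $V$. Let $J$ be the
compression of $t$ and, for $|w|<1$, let $T(w)$ be that of $e^{wt}$. By
\eqref{L1}, multiplication by $t$ is symmetric and tridiagonal in the
basis $(p_m)$, with diagonal entries $2m+d+1$ and with $(m-1,m)$ entry
$\sqrt{m(m+d)}$. The characteristic polynomial of $J$ is $L_{\ell+1}$.

Since $\langle t^i,e^{wt}t^j\rangle=(d+i+j)!\,(1-w)^{-(d+i+j+1)}$,
equation \eqref{hankel} can be written as
\begin{equation}\label{operator}
  D(1-w,y)=(1-w)^{(k+1)(\ell+1)}\det\bigl(I-yT(w)\bigr).
\end{equation}

We first set $y=1$. For $d=0$, the next statement also follows from the
classical encoding of permutations by weighted Motzkin paths \cite{fz}
and Flajolet's treatment of paths of bounded height \cite{flajolet}.

\begin{proposition}\label{count}
  We have $\Delta(z,1)=\prod_{i=0}^\ell(1-\lambda_iz)$, and there are
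  positive constants $c_0,\dots,c_\ell$ such that
  \begin{equation*}
    \BB(z,1)=\sum_{i=0}^{d-1}i!\,z^i+z^d\sum_{i=0}^\ell\frac{c_i}{1-\lambda_iz}.
  \end{equation*}
\end{proposition}

\begin{proof}
  With $w=(1-y)z$, the operator $(I-yT(w))/(1-y)$ tends to $I-zJ$ as
  $y\to1$. The first claim therefore follows from \eqref{operator}.

  Divide \eqref{system1} by $1-y$. The resulting system for the
  $x^{-i}f_i$ with $i\ge d$ has determinant $\Delta$, and $\delta_0=1$.
  So the $f_i$ lie in $\QQ[y][[z]]$ and we may set $y=1$, which gives
  \begin{equation*}
    \sum_{i=0}^k\bigl((i+j)!-(i+j+1)!\,z\bigr)\frac{f_i}{i!}=j!,
    \qquad0\le j\le\ell .
  \end{equation*}
  For $i<d$ we have $f_i=i!\,z^i$, and these terms telescope to
  $j!-(d+j)!\,z^d$. In terms of $\phi=\sum_{i=d}^kf_i\,t^{i-d}/i!$, the
  equations become
  $\langle(1-zt)\phi,t^j\rangle=z^d\langle1,t^j\rangle$. Thus
  $(I-zJ)\phi=z^d$, and
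  \begin{equation*}
    f_d+\dots+f_k=\langle\phi,1\rangle
    =z^d\sum_{i=0}^\ell\frac{\langle\psi_i,1\rangle^2}{1-\lambda_iz},
  \end{equation*}
  where $\psi_i$ is a real unit eigenvector of $J$ for $\lambda_i$. No
  $\psi_i$ is orthogonal to $1$, because the vectors $J^m1=t^m$ with
  $0\le m\le\ell$ span $V$.
\end{proof}

Only $\ell+1$ poles remain at $y=1$, but they suffice to rule out any
cancellation in \eqref{closed}.

\begin{theorem}\label{minimal}
  The fraction $E/D$ is in lowest terms as a rational function of $x$
  over $\CC(y)$. Consequently the sequence $B_{n,k,\ell}(y)$ satisfies no
  linear recurrence in $n$ of order less than $(k+1)(\ell+1)$ with
  coefficients in $\CC(y)$, even for large $n$.
\end{theorem}

\begin{proof}
  Suppose that the reduced denominator $D_1$, taken monic in $x$, is a
  proper divisor of $D$. By Gauss's lemma, $D=D_1D_2$ with both factors
  in $\CC[x,y]$. The leading term of $D$ in $y$ is $(-y)^{\ell+1}$, so
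  the leading coefficients of $D_1$ and $D_2$ in $y$ are nonzero
  constants. Since $D_2$ is not constant, it has positive degree in $y$.
  Hence $D_1(1,y)$ is a nonzero polynomial of degree at most $\ell$.

  Expand $D_1$ in powers of $x-1$ and $y-1$. By the last sentence, its
  lowest homogeneous part has some degree $\mu\le\ell$. As $x-1=(y-1)z$,
  the quotient $\Delta_1(z,y)=D_1/(y-1)^\mu$ is a polynomial, and
  $\Delta_1(z,1)$ is nonzero of degree at most $\ell$. The product
  $\Delta_1\BB$ lies in $\CC[y][[z]]$ and is a polynomial in $z$. Setting
  $y=1$ shows that $\BB(z,1)$ has at most $\ell$ finite poles, contrary
  to Proposition~\ref{count}.
\end{proof}

\subsection{A central limit theorem}

We use the following case of the quasi-powers theorem
\cite[Theorem IX.8]{fs}. Suppose that polynomials $B_n$ with nonnegative
coefficients satisfy
\begin{equation}\label{quasi}
  B_n(y)=c(y)\rho(y)^n\bigl(1+O(\varepsilon^n)\bigr)
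\end{equation}
uniformly in a complex neighbourhood of $y=1$, where $0<\varepsilon<1$
and $c$ and $\rho$ are analytic and nonzero there. Suppose also that
$\log\rho(e^\theta)=\log\rho(1)+\kappa_1\theta+\kappa_2\theta^2/2+O(\theta^3)$
with $\kappa_2>0$. Then the distribution with generating function
$B_n(y)/B_n(1)$ is asymptotically normal, with mean $\kappa_1n+O(1)$ and
variance $\kappa_2n+O(1)$.

\begin{theorem}\label{clt}
  Fix $k\ge\ell\ge0$ with $k\ge1$, and let $\lambda$ be the largest zero
  of $L_{\ell+1}^{(k-\ell)}$. As $n\to\infty$, the number of descents of
  a uniformly random member of $\B_{n,k,\ell}$ is asymptotically normal,
  with mean and variance
  \begin{equation*}
    \frac{\lambda-1}{2\lambda}\,n+O(1)
    \qquad\text{and}\qquad
    \frac{\lambda^2-\lambda+k+\ell}{12\lambda^2}\,n+O(1).
  \end{equation*}
\end{theorem}

\begin{proof}
  The product $\Delta\BB$ is a polynomial in $z$ and $y$. By
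  Proposition~\ref{count} it does not vanish at $(z,y)=(1/\lambda,1)$,
  and $1/\lambda$ is a simple zero of $\Delta(z,1)$ of smaller modulus
  than the others. Fix a circle about the origin that separates
  $1/\lambda$ from the other zeros. For $y$ near $1$ it encloses exactly
  one zero $1/\rho(y)$ of $\Delta(z,y)$, and the residue theorem gives
  \eqref{quasi} with $\rho(1)=\lambda$. It remains to expand $\rho$.

  Put $K=k+\ell+1$ and $a=(k+1)(\ell+1)$, and let $\Pi$ be the orthogonal
  projection onto $p_\ell$. In the powers of the tridiagonal matrix of
  multiplication by $t$, separate the terms that pass through the index
  $\ell+1$. This shows that the compressions of $t^2$ and $t^3$ are
  \begin{equation*}
    J_2=J^2+a\Pi,\qquad J_3=J^3+a(J\Pi+\Pi J)+a(K+2)\Pi .
  \end{equation*}
  By Cramer's rule,
  $\langle(sI-J)^{-1}p_\ell,p_\ell\rangle=L_\ell(s)/L_{\ell+1}(s)$.
  Taking residues at $s=\lambda_i$ and using \eqref{L2}, we find
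  \begin{equation}\label{last}
    a\langle\psi_i,p_\ell\rangle^2
    =\frac{a\,L_\ell(\lambda_i)}{L_{\ell+1}'(\lambda_i)}=\lambda_i .
  \end{equation}
  Also, \eqref{L3} gives
  \begin{equation*}
    \sum_{i=1}^{\ell}\frac1{\lambda-\lambda_i}
    =\frac{L_{\ell+1}''(\lambda)}{2L_{\ell+1}'(\lambda)}
    =\frac{\lambda-d-1}{2\lambda},
    \qquad\text{so}\qquad
    \sum_{i=1}^{\ell}\frac{\lambda_i}{\lambda-\lambda_i}=\frac{\lambda-K}{2}.
  \end{equation*}

  Now $(T(w)-I)/w=J+\frac w2J_2+\frac{w^2}6J_3+\cdots$, and $\lambda$ is
  a simple eigenvalue of $J$. So $T(w)$ has an eigenvalue
  $\tau(w)=1+\lambda w+\cdots$ that is analytic near $0$. The
  second-order perturbation formula for a simple eigenvalue, together
  with \eqref{last}, yields
  \begin{align*}
    \tau(w)&=1+\lambda w+\frac{\langle J_2\psi_0,\psi_0\rangle}2w^2
    +\left(\frac{\langle J_3\psi_0,\psi_0\rangle}6
    +\sum_{i=1}^\ell\frac{\langle J_2\psi_0,\psi_i\rangle^2}{4(\lambda-\lambda_i)}\right)w^3+O(w^4)\\
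    &=1+\lambda w+\frac{\lambda^2+\lambda}2w^2
    +\left(\frac{\lambda^3+2\lambda^2+(K+2)\lambda}6
    +\frac{\lambda(\lambda-K)}8\right)w^3+O(w^4)\\
    &=(1-w)^{-\lambda}-\frac{\lambda(\lambda-K)}{24}\,w^3+O(w^4).
  \end{align*}

  Let $w$ be the solution of $y\tau(w)=1$ that vanishes at $y=1$. By
  \eqref{operator}, $z=w/(1-y)$ is a zero of $\Delta$. It tends to
  $1/\lambda$ as $y\to1$, and hence $\rho(y)=(1-y)/w$. Writing
  $y=e^\theta$ and $1-w=e^\sigma$, we have
  \begin{equation*}
    \theta=\lambda\sigma-\frac{\lambda(\lambda-K)}{24}\,\sigma^3+O(\sigma^4).
  \end{equation*}
  Therefore
  \begin{align*}
    \log\rho(e^\theta)=\log\frac{e^\theta-1}{e^\sigma-1}
    &=\log\frac\theta\sigma+\frac{\theta-\sigma}2
    +\frac{\theta^2-\sigma^2}{24}+O(\theta^3)\\
    &=\log\lambda+\frac{\lambda-1}{2\lambda}\,\theta
    +\frac{\lambda^2-\lambda+K-1}{24\lambda^2}\,\theta^2+O(\theta^3).
  \end{align*}
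  Finally $\lambda\ge\langle Jp_\ell,p_\ell\rangle=K\ge2$, so the
  coefficient of $\theta^2$ is positive and the quasi-powers theorem
  applies.
\end{proof}

For $\ell=0$ we have $\lambda=k+1$, and the two constants are $k/(2k+2)$
and $k(k+2)/(12(k+1)^2)$. For $\ell=1$ we have $\lambda=k+1+\sqrt{k+1}$.

\end{document}
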